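\documentclass[aps,prl,reprint,nofootinbib]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\eV}{\mathrm{eV}}
\newcommand{\keV}{\mathrm{keV}}
\newcommand{\MeV}{\mathrm{MeV}}
\newcommand{\nW}{\mathrm{nW\,m^{-2}\,sr^{-1}}}
\newcommand{\mueff}{\mu_{\rm eff}}
\newcommand{\muB}{\mu_{\rm B}}

\begin{document}

\title{Irreducible Photon-Background Bounds on Sterile Neutrinos\\
and Their Transition Moments}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Diffuse photon backgrounds, including the one measured by TeV gamma-ray
attenuation, limit the product of the abundance and the radiative width of a
sterile neutrino. The abundance cannot be arbitrarily small, because the
transition moment responsible for $\nu_s\to\nu\gamma$ also produces $\nu_s$ in
the early Universe. We derive analytic lower bounds on this population. For a
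standard thermal history below $5\,\MeV$, published microwave-background limits
then require $\mueff<1.8\times10^{-11}\muB\,(\eV/m_s)$ for masses of
$0.1$--$10\,\keV$, whatever the initial abundance. This is up to 600 times below
the red-giant limit. At $1$--$20\,\eV$, our bound on the width of a population
with dark-matter fraction $10^{-6}$ improves on TeV transparency by two to five
orders of magnitude.
\end{abstract}

\maketitle

\section{Introduction}

The diffuse photon backgrounds record the radiative decays of relic particles.
In the optical and infrared, the extragalactic background light (EBL) is
measured through the attenuation of TeV gamma rays, and it agrees with the light
of resolved galaxies to within a few $\nW$~\cite{Greaux,Baxter}. Photons
energetic enough to ionize hydrogen are constrained more tightly, since they
alter the anisotropies of the cosmic microwave background
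(CMB)~\cite{CapozziCMB,XQS}.

Liu, Seong, Sun, and Yun~\cite{Liu} recently used TeV transparency to constrain
neutrino transition moments, sterile-neutrino decay, and, following
Ref.~\cite{Bernal}, axion decay. Their limit on active-neutrino moments is weaker
than the red-giant limit of $1.2\times10^{-12}\muB$~\cite{CapozziRaffelt}. Their
sterile-neutrino limits require the dark-matter fraction $f$ as an input. They
are given for $f=10^{-2},10^{-4},10^{-6}$ and disappear as $f\to0$.

The fraction and the width, however, are related. The decay $\nu_s\to\nu\gamma$
proceeds through a dipole moment, and the same moment converts thermal neutrinos
into $\nu_s$. Unavoidable populations of this kind have been used to constrain
active--sterile \emph{mixing}~\cite{Gelmini,Langhoff} and axion
couplings~\cite{Langhoff}, and we take the strategy from those works. For the
\emph{transition moment}, earlier cosmological limits concern populations that
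thermalize~\cite{Magill,Brdar}, have an assumed freeze-out
abundance~\cite{Kusakabe}, or make up the dark matter~\cite{Geng}. To our
knowledge, the strongest abundance-independent limits below $10\,\keV$ have
remained those from stars and supernovae, at about $10^{-12}\muB$ or a few times
lower.

In this Letter we compute the minimum abundance implied by a transition moment
and confront it with the photon backgrounds. The signal grows as the fourth power
of both the moment and the mass. This removes the abundance assumption from the
TeV-transparency bound, strengthens that bound for small $f$, and gives limits
well below the stellar ones at $0.1$--$10\,\keV$. The argument does not improve
the limits on transitions among the three active neutrinos or on axions. All
numbers follow from the formulas below and from published limits; we refit no
data.

\section{Production of sterile neutrinos}

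We set $\hbar=c=k_{\rm B}=1$. A sterile neutrino of mass $m_s\gg m_\nu$ couples
to the active states through
\begin{equation}
 \mathcal L\supset\frac12\sum_i d_i\,
 \bar\nu_{iL}\sigma^{\mu\nu}\nu_{sR}F_{\mu\nu}+\text{h.c.},
 \qquad d^2\equiv\sum_i|d_i|^2 .
 \label{eq:operator}
\end{equation}
Each decay yields one photon of energy $E_*=m_s/2$. As in Ref.~\cite{Liu}, we
take unit radiative branching ratio and define $\mueff$ by the width,
\begin{equation}
 \Gamma=\frac{\mueff^2m_s^3}{8\pi}
 =5.307\times10^{-24}\,\mathrm{s}^{-1}\,\mu_{12}^2
 \left(\frac{m_s}{\eV}\right)^3,
 \label{eq:width}
\end{equation}
where $\mu_{12}=\mueff/(10^{-12}\muB)$. For a Majorana $\nu_s$, $d^2=\mueff^2$.
For a Dirac $\nu_s$, $d^2=2\mueff^2$~\cite{Brdar}, and production at fixed width
is twice as large. We use the Majorana relation, which is conservative for both.

Let $R$ be the number of sterile neutrinos, before decay, relative to one active
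species with $n_{\nu,0}=112\,\mathrm{cm}^{-3}$. The corresponding fraction is
$f=Rm_sn_{\nu,0}/\rho_{{\rm DM},0}$, with
$\rho_{{\rm DM},0}=1264\,\mathrm{eV\,cm^{-3}}$. Two processes put a floor under
$R$. Both floors are derived in the Supplemental Material.

The first is scattering, $\nu e^\pm\to\nu_se^\pm$, whose thermal rate has been
studied for Dirac magnetic moments~\cite{Elmfors,LiXu}. Including plasma
screening and Fermi statistics, we find at leading order in $\alpha$ and for
$R\ll1$
\begin{align}
 \frac{dR}{dt}&\geq\kappa\,\alpha\,\mueff^2T^3,
 \label{eq:rate}\\
 \kappa&=\frac{16\,e^{-3/8}}{3\pi^2\zeta(3)}
 \left[\ln\frac{3}{\pi\alpha}+\frac12-2\gamma_{\rm E}\right]=1.30 .
 \label{eq:kappa}
\end{align}
We use $\kappa=1.2$ to leave room for percent-level corrections. Following
Refs.~\cite{Gelmini,Langhoff}, we assume a standard radiation era only below
$T_{\rm i}=5\,\MeV$. We also discard all scattering below $1\,\MeV$. With
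$H=1.66\sqrt{10.75}\,T^2/M_{\rm Pl}$ and $dt=-dT/(HT)$,
\begin{equation}
 R\geq\frac{\kappa\alpha\mueff^2M_{\rm Pl}(T_{\rm i}-1\,\MeV)}
 {1.66\sqrt{10.75}}
 =6.9\times10^{-6}\mu_{12}^2,
 \label{eq:R-scattering}
\end{equation}
and hence
\begin{equation}
 f\geq6.1\times10^{-7}\,\mu_{12}^2\,\frac{m_s}{\eV}.
 \label{eq:f-floor}
\end{equation}

The second is inverse decay, $\nu\gamma\to\nu_s$, which operates at $T\sim m_s$.
For $0.1\,\keV\leq m_s\leq10\,\keV$ it gives
\begin{equation}
 R\geq1.71\times10^{-11}\,\mu_{12}^2\,\frac{m_s}{\eV}.
 \label{eq:R-inverse}
\end{equation}
This floor is lower, but it needs only the standard photon and neutrino
backgrounds after nucleosynthesis. It makes no reference to $T_{\rm i}$.

\section{Photon injection by the irreducible population}

The homogeneous decay signal depends on $f\Gamma e^{-\Gamma t}$. In terms of
\begin{equation}
 x\equiv\mu_{12}\,\frac{m_s}{\eV},
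\end{equation}
the two floors become
\begin{align}
 f\Gamma&\geq3.2\times10^{-30}\,x^4\ \mathrm{s}^{-1}
 &&\text{(scattering)},
 \label{eq:signal}\\
 f\Gamma&\geq8.0\times10^{-36}\,\frac{m_s}{\eV}\,x^4\ \mathrm{s}^{-1}
 &&\text{(inverse decay)}.
 \label{eq:signal-inverse}
\end{align}
Because of the fourth power, a factor of two in the production rate or in the
data moves a limit on $\mueff$ by only $19\%$ when depletion is small.

For freely propagating photons, the present-day intensity at $E\leq E_*$
is~\cite{Liu}
\begin{align}
 \nu I_\nu&=A\,\frac{E}{E_*}\frac{H_0}{H(z_*)}\,e^{-\Gamma t(z_*)},
 \qquad 1+z_*=\frac{E_*}{E},
 \label{eq:intensity}\\
 A&=\frac{f\Gamma\rho_{{\rm DM},0}}{8\pi H_0}
 =1.1\,\frac{\mathrm{nW}}{\mathrm{m^2\,sr}}\,
 \frac{f\Gamma}{10^{-24}\,\mathrm{s}^{-1}} .
 \label{eq:amplitude}
\end{align}
At 95\% confidence, TeV attenuation limits the excess over galaxy light to
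$2.5\,\nW$ at $600\,\mathrm{nm}$ and to $3.6\,\nW$ at
$0.9$--$50\,\mu\mathrm m$~\cite{Greaux}.

For ionizing photons we use the Planck limits of Xu, Qin, and
Slatyer~\cite{XQS} on dark matter decaying to two photons. Their 95\% lower
bounds on the lifetime are
\begin{equation}
 \tau_{\rm CMB}=(2.58,\ 2.04,\ 1.00,\ 0.43)\times10^{25}\,\mathrm s
 \label{eq:tau}
\end{equation}
at masses of $0.1$, $1$, $10$, and $100\,\keV$. A long-lived sterile neutrino of
the same mass injects photons of the same energy at the same rate when
$f\Gamma=2/\tau_{\rm CMB}$. Neither comparison depends on how the sterile
neutrinos cluster.

\section{Constraints on new physics}

\subsection{Neutrino transition moments}

Without depletion, Eq.~\eqref{eq:signal} and
$\tau_{\rm CMB}\geq10^{25}\,\mathrm s$ give $x<15.8$. Depletion relaxes this to
$x<18$ at worst for $m_s\leq10\,\keV$. Our main result is therefore
\begin{equation}
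 \mueff<1.8\times10^{-11}\muB\,\frac{\eV}{m_s},
 \quad 0.1\leq\frac{m_s}{\keV}\leq10,
 \label{eq:main}
\end{equation}
or $\Gamma<1.8\times10^{-21}\,\mathrm{s}^{-1}\,(m_s/\eV)$, for any initial
abundance.

Exclusions at fixed $f$ have an upper edge, where the parents decay too
early~\cite{Liu}. Here a larger width also means more parents. When the decays
become too early for our anisotropy criterion, they release enough energy to
violate the COBE/FIRAS limit on spectral distortions~\cite{Fixsen}. The
Supplemental Material shows that the exclusion continues without a gap to
$3\times10^{-11}\muB$. Larger moments are excluded by solar-neutrino scattering
in XENONnT~\cite{DeRomeri}.

\begin{table}[t]
\centering
\small
\begin{tabular}{l c c c}
\hline\hline
$m_s$ & Probe & Scattering & Inverse decay\\
\hline
$10\,\eV$   & TeV & $4.4$--$30$ & \\
$20\,\eV$   & TeV & $3.4$--$19$ & \\
$100\,\eV$  & CMB & $0.13$--$30$ & $1.1$--$30$\\
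$1\,\keV$   & CMB & $0.014$--$30$ & $0.074$--$5$\\
$10\,\keV$  & CMB & $0.0018$--$30$ & $0.0072$--$0.14$\\
$100\,\keV$ & CMB & $0.00036$--$0.0042$ & \\
\hline\hline
\end{tabular}
\caption{Excluded intervals of $\mueff$, in units of $10^{-12}\muB$, from each
production channel alone. No initial abundance is assumed. Intervals are
truncated at the laboratory limit of $30$. The red-giant limit is $1.2$ for
$m_s\lesssim10\,\keV$. Blank entries are not evaluated.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} gives the results mass by mass. At $0.1$, $1$, and
$10\,\keV$ they are stronger than the red-giant limit by factors of about $9$,
$85$, and $660$ in the moment, and by the squares of these factors in the width.
Inverse decay alone reaches $16$ and $160$ times below the red-giant limit at $1$
and $10\,\keV$. At $10$--$20\,\eV$, TeV transparency gives an
abundance-independent bound that is stronger than the laboratory limit but three
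to four times weaker than the stellar one.

\subsection{Sterile-neutrino decay at fixed abundance}

If $f$ is specified, as in Ref.~\cite{Liu}, the dipole must not produce more than
that amount. Eliminating $\mueff$ between Eqs.~\eqref{eq:width} and
\eqref{eq:f-floor} gives, for parents that survive to recombination,
\begin{equation}
 \Gamma\leq8.7\times10^{-18}\,\mathrm{s}^{-1}\,f
 \left(\frac{m_s}{\eV}\right)^2 .
 \label{eq:fixed-f}
\end{equation}
This bound tightens as $f$ decreases, while the EBL bound weakens as $1/f$.

For comparison we credit TeV transparency with a reach of
$f\Gamma=10^{-24}\,\mathrm{s}^{-1}$. This is generous, since the peak intensity
in Eq.~\eqref{eq:amplitude} is then less than half of the residual limits quoted
above. For $f=10^{-6}$ it corresponds to $\Gamma=10^{-18}\,\mathrm{s}^{-1}$,
whereas Eq.~\eqref{eq:fixed-f} gives
\begin{equation}
 \Gamma\leq8.7\times10^{-24}\,\mathrm{s}^{-1}\,(m_s/\eV)^2 .
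 \label{eq:benchmark}
\end{equation}
The gain is a factor of about $10^5$ at $1\,\eV$, $10^3$ at $10\,\eV$, and $300$
at $20\,\eV$.

For $m_s\geq1.2\,\eV$, Eq.~\eqref{eq:benchmark} is also stronger than the
red-giant limit, $\Gamma<7.6\times10^{-24}\,\mathrm{s}^{-1}(m_s/\eV)^3$. It is
stronger than ultraviolet line searches as well. The axion limit
$g_{a\gamma\gamma}<10^{-12}\,\mathrm{GeV}^{-1}$ at
$14.4$--$22.2\,\eV$~\cite{Todarello} rescales to
$f\Gamma<1.5\times10^{-29}\,\mathrm{s}^{-1}(m_s/\eV)^3$ for parents that trace
the dark matter, which is over 20 times weaker at this $f$. For the benchmarks
$f=10^{-4}$ and $10^{-2}$, Eq.~\eqref{eq:fixed-f} does not improve on red giants
at eV masses.

\subsection{X-ray lines}

At keV masses, line searches lower the limit further if the population traces the
dark matter in the target. For example, XMM-Newton observations of Draco require
a dark-matter lifetime above $7\times10^{27}\,\mathrm s$ at $m_s\simeq7.1\,\keV$
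(95\% confidence)~\cite{Draco}. With Eq.~\eqref{eq:signal} and depletion to the
present day, this excludes $x^4e^{-0.0164x^2}\geq45$, which holds for
$2.7\leq x\leq20$. The interval overlaps the CMB exclusion, so
$\mueff<3.8\times10^{-16}\muB$ at this mass. Since this requires a clustering
assumption, we leave it out of Eq.~\eqref{eq:main}.

\section{Conclusion}

A sterile neutrino that decays to an active neutrino and a photon has a minimum
abundance fixed by its width. Photon backgrounds therefore constrain the
transition moment itself. Between $0.1$ and $10\,\keV$ the limit falls from
$1.3\times10^{-13}\muB$ to $1.8\times10^{-15}\muB$. To our knowledge it is the
strongest abundance-independent limit in this range. At eV masses, the same
argument strengthens the bound on highly subdominant populations by several
orders of magnitude. A hotter early Universe would only add sterile neutrinos and
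tighten these results.

\clearpage
\appendix
\setcounter{secnumdepth}{2}
\begin{center}
\textbf{Supplemental Material}
\end{center}

\section{Production Rate and Sterile Number Density}

To order $d^2$, the occupation $F_s$ of a sterile mode of fixed comoving momentum
obeys~\cite{Weldon83}
\begin{equation}
 \dot F_s=\gamma_+(1-F_s)-\gamma_-F_s ,
 \label{eq:boltzmann}
\end{equation}
where the gain and loss rates $\gamma_\pm\geq0$ depend only on the bath. The
equation is linear, so an initial population adds the non-negative term
$F_s(t_{\rm i})\exp[-\int(\gamma_++\gamma_-)dt]$ to the solution. The smallest
abundance thus follows from $F_s(t_{\rm i})=0$. For $R\ll1$ it is given by the
integrated gain rate. Each process contributes positively to $\gamma_+$, so we
may omit $e^+e^-$ annihilation and plasmon decay.

\subsection{Scattering and plasma screening}

Label the reaction $\nu(1)\,e(2)\to\nu_s(3)\,e(4)$ and neglect all masses. The
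vacuum cross section is~\cite{Brdar,LiXu}
\begin{equation}
 \frac{d\sigma}{dQ^2}=\alpha d^2\left(\frac1{Q^2}-\frac1s\right),
 \qquad 0<Q^2\leq s,
 \label{eq:vacuum}
\end{equation}
where $Q^2=q^2-\omega^2$ and $(\omega,\boldsymbol q)$ is the transferred
four-momentum. The plasma cuts off the divergence at $Q^2\to0$. We now show that
inserting the Debye mass in the propagator underestimates the rate.

The amplitude is the sum of longitudinal and transverse photon exchange. Their
interference is linear in the transverse electron current. It vanishes on
averaging the electron momenta over rotations about $\boldsymbol q$, which leave
all energies and statistical factors unchanged. The averaged squared amplitude is
therefore
\begin{equation}
 \frac{W_L}{|Q^2+\Pi_L|^2}+\frac{W_T}{|Q^2+\Pi_T|^2}.
 \label{eq:LT}
\end{equation}
Here $W_{L,T}\geq0$ are averages of squared moduli and do not depend on the
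self-energies $\Pi_{L,T}$. Setting $\Pi_{L,T}=0$ reproduces
Eq.~\eqref{eq:vacuum}.

At leading order the self-energies take their hard-thermal-loop
form~\cite{Weldon82,LiXu}. With $v=\omega/q\in(-1,1)$ and
$m_D^2=4\pi\alpha T^2/3$,
\begin{align}
 \Pi_L&=m_D^2(1-v^2)\left(1-v\,\mathrm{artanh}\,v+\frac{i\pi v}{2}\right),
 \nonumber\\
 \Pi_T&=\tfrac12\left(m_D^2-\Pi_L\right).
\end{align}
Put $y=v^2$. The power series of $\mathrm{artanh}$ gives
$y\leq v\,\mathrm{artanh}\,v\leq y/(1-y)$, so that
\begin{equation}
 1-2y\leq\frac{\mathrm{Re}\,\Pi_L}{m_D^2}\leq(1-y)^2 .
\end{equation}
Also $(\mathrm{Im}\,\Pi_L)^2/m_D^4\leq4y(1-y)^2$, since $\pi^2/4<4$. Hence
$|\Pi_L|^2/m_D^4$ is at most the larger of
\begin{align}
 (1-2y)^2+4y(1-y)^2&=1-4y^2(1-y)\leq1,
 \nonumber\\
 (1-y)^4+4y(1-y)^2&=(1-y^2)^2\leq1 .
\end{align}
Thus $|\Pi_L|\leq m_D^2$, and the triangle inequality gives $|\Pi_T|\leq m_D^2$.

Both denominators in Eq.~\eqref{eq:LT} are then at most $(Q^2+m_D^2)^2$. The
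screened rate is no smaller than the one obtained from
\begin{align}
 \sigma_D(s)&=\alpha d^2\int_0^s dQ^2\,
 \frac{Q^2(1-Q^2/s)}{(Q^2+m_D^2)^2}
 \nonumber\\
 &=\alpha d^2\left[\left(1+\frac{2m_D^2}{s}\right)
 \ln\left(1+\frac{s}{m_D^2}\right)-2\right]
 \nonumber\\
 &\geq\alpha d^2\left(\ln\frac{s}{m_D^2}-2\right).
 \label{eq:sigmaD}
\end{align}
The first line also shows that $\sigma_D$ increases with $s$.

\subsection{Thermal average and Fermi statistics}

First use Boltzmann distributions, with density $T^3/\pi^2$ per state. There are
four $e^\pm$ states, so the production rate per volume for one sterile helicity
is
\begin{equation}
 C_{\rm B}=\frac{4T^6}{\pi^4}
 \left\langle(1-\cos\theta)\,\sigma_D(s)\right\rangle .
\end{equation}
Write $s=4E_1E_2u$ with $u=(1-\cos\theta)/2$. Including the flux factor, $u$ has
the normalized density $2u$ on $[0,1]$, and $\langle\ln u\rangle=-1/2$. Each
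energy has $\langle\ln(E/T)\rangle=3/2-\gamma_{\rm E}$.
Equation~\eqref{eq:sigmaD} then gives
\begin{align}
 C_{\rm B}&\geq\frac{4\alpha d^2T^6}{\pi^4}\,\Lambda,
 \nonumber\\
 \Lambda&=\ln\frac{4T^2}{m_D^2}+\frac12-2\gamma_{\rm E}=4.22 .
 \label{eq:CB}
\end{align}

Now let $F(E)=(e^{E/T}+1)^{-1}$ and $b_j=e^{-E_j/T}$. The true statistical weight
satisfies
\begin{align}
 F(E_1)F(E_2)[1-F(E_4)]
 &=\frac{b_1b_2}{(1+b_1)(1+b_2)(1+b_4)}
 \nonumber\\
 &\geq b_1b_2\,e^{-(b_1+b_2+b_4)} .
\end{align}
Normalize the integrand of $C_{\rm B}$ to a probability measure on collisions,
with averages $\langle\cdot\rangle_{\rm B}$. By Jensen's inequality the true rate
obeys
\begin{equation}
 C\geq C_{\rm B}\,e^{-\langle b_1+b_2+b_4\rangle_{\rm B}} .
\end{equation}
The regulated squared amplitude depends only on $s$ and $Q^2$, and
$b_1b_2=b_3b_4$. The measure is therefore invariant under
$(1\leftrightarrow2,\,3\leftrightarrow4)$ and under
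$(1\leftrightarrow3,\,2\leftrightarrow4)$, so all four energies have the same
distribution. Its density is proportional to $E^2e^{-E/T}h(E)$, where $h$
increases with $E$ because $\sigma_D$ increases with $s$. An increasing weight
can only lower the mean of a decreasing function. Hence
\begin{equation}
 \langle b_j\rangle_{\rm B}\leq
 \frac{\int_0^\infty dE\,E^2e^{-2E/T}}{\int_0^\infty dE\,E^2e^{-E/T}}=\frac18 ,
\end{equation}
and $C\geq e^{-3/8}C_{\rm B}$. Antineutrinos produce the other helicity at the
same rate. Dividing $C$ by the equilibrium density per helicity,
$3\zeta(3)T^3/(4\pi^2)$, yields Eqs.~\eqref{eq:rate} and \eqref{eq:kappa}.

As a check, Eq.~(2.12) of Ref.~\cite{LiXu} gives the coefficient $2.22$ for
Boltzmann statistics and a squared regulator mass $m_D^2/2$. With those choices,
Eq.~\eqref{eq:CB} gives $16(\Lambda+\ln2)/[3\pi^2\zeta(3)]=2.21$.

\subsection{Inverse decay}

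The gain rate for $\nu\gamma\to\nu_s$ is proportional to $F(p)N(k)$, where $p$
and $k$ are the neutrino and photon energies and $N$ is the photon occupation.
The photons are hotter than the neutrinos, so evaluating $N$ at $T_\nu$ lowers
the rate. The spin-summed squared amplitude is constant, and the phase space is
symmetric in $p$ and $k$. We may therefore symmetrize the weight and use
\begin{align}
 \frac{F(p)N(k)+F(k)N(p)}{2}
 &\geq\sqrt{F(p)N(p)F(k)N(k)}
 \nonumber\\
 &\geq e^{-(p+k)/T_\nu},
\end{align}
since $F(p)N(p)=(e^{2p/T_\nu}-1)^{-1}$. The usual Boltzmann freeze-in
rate~\cite{Hall} is thus a lower bound. For two sterile states,
\begin{equation}
 \dot n_s+3Hn_s\geq\frac{m_s^2T_\nu\Gamma}{\pi^2}K_1(w),
 \qquad w=\frac{m_s}{T_\nu},
\end{equation}
where $n_s$ counts particles produced, before decay.

We keep only $w\geq1$. For $m_s\leq10\,\keV$, pair annihilation is then complete
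and the plasma frequency is negligible. The expansion rate is
$H=H_sw^{-2}(1+wT_{\rm eq}/m_s)^{1/2}$, where
$H_s=7.46\times10^{-13}\,\mathrm{s}^{-1}(m_s/\eV)^2$ and $T_{\rm eq}=0.57\,\eV$
is the neutrino temperature at matter--radiation equality. Therefore
\begin{align}
 R&\geq\frac{2\Gamma}{3\zeta(3)H_s}\int_1^\infty
 \frac{w^3K_1(w)\,dw}{\sqrt{1+wT_{\rm eq}/m_s}}
 \nonumber\\
 &\geq\frac{2\Gamma}{3\zeta(3)H_s}
 \left(\frac{3\pi}{2}-\frac13-\frac{8T_{\rm eq}}{m_s}\right).
\end{align}
The second line uses $(1+\delta)^{-1/2}\geq1-\delta/2$, $wK_1\leq1$,
$\int_0^\infty w^3K_1dw=3\pi/2$, and $\int_0^\infty w^4K_1dw=16$. For
$m_s\geq100\,\eV$ the bracket exceeds $4.33$, which gives
Eq.~\eqref{eq:R-inverse}.

\section{Methodology}

We use a flat cosmology with $H_0=67.4\,\mathrm{km\,s^{-1}\,Mpc^{-1}}$,
$\Omega_m=0.315$, and age $t_0=4.35\times10^{17}\,\mathrm s$. The surviving
fraction of parents is at least $e^{-\Gamma t}$. The confidence level of each
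exclusion is inherited from the published 95\% limit it uses.

\subsection{The residual EBL}

Like Ref.~\cite{Liu}, we average the predicted intensity over energy within a
bin. We use only the $600\,\mathrm{nm}$ bin of Ref.~\cite{Greaux}, with edges
$E_-=1.376\,\eV$ and $E_+=3.103\,\eV$ set by the spacing of its basis. For
$r=E/E_*$, Eq.~\eqref{eq:intensity} implies
\begin{equation}
 \nu I_\nu\geq Ae^{-\Gamma t_0}
 \frac{r^{5/2}}{\sqrt{\Omega_m+\Omega_\Lambda r^3}} .
\end{equation}
Replacing the denominator by its value at the upper edge, the bin average is at
least $Ae^{-\Gamma t_0}B$, with
\begin{equation}
 B=\frac27\,\frac{r_+^{7/2}-r_-^{7/2}}
 {(r_+-r_-)\sqrt{\Omega_m+\Omega_\Lambda r_+^3}},
 \qquad r_\pm=\frac{E_\pm}{E_*}.
\end{equation}
For $m_s=10$ and $20\,\eV$, $B=0.212$ and $0.0447$. The limit of $2.5\,\nW$ then
excludes $f\Gamma e^{-\Gamma t_0}$ above $1.07\times10^{-23}$ and
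$5.08\times10^{-23}\,\mathrm{s}^{-1}$, respectively.

\subsection{Planck anisotropy data}

Equation~\eqref{eq:tau} lists the Markov-chain results in Table~II of
Ref.~\cite{XQS}. That limit varies smoothly and weakens with increasing mass over
this range. Between the tabulated points from $0.1$ to $10\,\keV$ we use the
smallest value, $10^{25}\,\mathrm s$.

The published limit is for an undepleted population. We regard a model as
excluded if either
\begin{align}
 \text{(a)}\quad&f\Gamma e^{-\Gamma t_6}\geq2/\tau_{\rm CMB},
 &t_6&=2.95\times10^{16}\,\mathrm s,
 \nonumber\\
 \text{(b)}\quad&f\Gamma e^{-\Gamma t_{300}}\geq20/\tau_{\rm CMB},
 &t_{300}&=1.05\times10^{14}\,\mathrm s .
\end{align}
The two times are upper bounds on the age at $z=6$ and $z=300$, from
$t\leq2(1+z)^{-3/2}/(3H_0\sqrt{\Omega_m})$.

Under (a), the model injects at least as many photons as an excluded model, at
the same energy, at every epoch until hydrogen is reionized. This criterion sets
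the lower edge in Eq.~\eqref{eq:main}. Under (b), it injects at least ten times
as many at every $z\geq300$. This is a conservative recasting prescription. It
assumes that those redshifts supply at least a tenth of the anisotropy signal,
which is known to be dominated by $z\sim300$~\cite{XQS}.

\subsection{Construction of the excluded intervals}

With Eq.~\eqref{eq:signal} or \eqref{eq:signal-inverse}, each criterion takes the
form
\begin{equation}
 x^4e^{-cx^2}\geq K,\qquad
 c=5.307\times10^{-24}\,\frac{m_s}{\eV}\,\frac{t}{\mathrm s},
 \label{eq:criterion}
\end{equation}
where $t=t_0$, $t_6$, or $t_{300}$. The left side has a single maximum in $x$, so
it suffices to check the two ends of an interval. Table~\ref{tab:intervals} lists
the constants and intervals.

\begin{table}[t]
\centering
\footnotesize
\begin{tabular}{l c c c c}
\hline\hline
$m_s$ & Test & $K$ & $c$ & $x$\\
\hline
\multicolumn{5}{c}{Scattering}\\
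$10\,\eV$ & EBL & $3.35\times10^6$ & $2.31\times10^{-5}$ & $44$--$300$\\
$20\,\eV$ & EBL & $1.59\times10^7$ & $4.62\times10^{-5}$ & $68$--$380$\\
$100\,\eV$ & (a) & $2.43\times10^4$ & $1.57\times10^{-5}$ & $13$--$55$\\
$1\,\keV$ & (a) & $3.07\times10^4$ & $1.57\times10^{-4}$ & $14$--$55$\\
$0.1$--$10\,\keV$ & (a) & $6.25\times10^4$ & $1.57\times10^{-3}$ & $18$--$55$\\
$0.1$--$10\,\keV$ & (b) & $6.25\times10^5$ & $5.6\times10^{-6}$ & $29$--$1600$\\
$100\,\keV$ & (b) & $1.46\times10^6$ & $5.6\times10^{-5}$ & $36$--$420$\\
\hline
\multicolumn{5}{c}{Inverse decay}\\
$100\,\eV$ & (a) & $9.7\times10^7$ & $1.57\times10^{-5}$ & $110$--$200$\\
$100\,\eV$ & (b) & $9.7\times10^8$ & $5.6\times10^{-8}$ & $200$--$3000$\\
$1\,\keV$ & (a) & $1.23\times10^7$ & $1.57\times10^{-4}$ & $74$--$150$\\
$1\,\keV$ & (b) & $1.23\times10^8$ & $5.6\times10^{-7}$ & $110$--$5000$\\
$10\,\keV$ & (b) & $2.5\times10^7$ & $5.6\times10^{-6}$ & $72$--$1400$\\
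\hline\hline
\end{tabular}
\caption{Intervals on which Eq.~\eqref{eq:criterion} holds. Rows covering a mass
range use the largest $K$ and $c$ in that range.}
\label{tab:intervals}
\end{table}

To complete Eq.~\eqref{eq:main}, it remains to exclude $x>1600$ for
$m_s\leq10\,\keV$ and $\mu_{12}\leq30$. If
$\Gamma\leq1.5\times10^{-13}\,\mathrm{s}^{-1}$, then
\begin{equation}
 x^4e^{-\Gamma t_{300}}\geq1600^4e^{-15.75}>9\times10^5,
\end{equation}
and criterion (b) holds.

For larger $\Gamma$ we use the FIRAS limit on the fractional energy release,
$\Delta\rho_\gamma/\rho_\gamma<6\times10^{-5}$~\cite{Fixsen}. We count only
decays before $t_1=10^{13}\,\mathrm s$, which precedes recombination. The
Friedmann equation gives $a(t)\geq\sqrt{t/t_r}$, where
$t_r=(2H_0\sqrt{\Omega_r})^{-1}=2.39\times10^{19}\,\mathrm s$. With
$\rho_{{\rm DM},0}/\rho_{\gamma,0}=4850$,
\begin{align}
 \frac{\Delta\rho_\gamma}{\rho_\gamma}
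 &=\frac f2\,\frac{\rho_{{\rm DM},0}}{\rho_{\gamma,0}}
 \int_0^{t_1}dt\,\Gamma e^{-\Gamma t}a(t)
 \nonumber\\
 &\geq\frac{2425\,f}{\sqrt{\Gamma t_r}}
 \int_0^{\Gamma t_1}d\eta\,\eta^{1/2}e^{-\eta}.
 \label{eq:firas}
\end{align}
Equation~\eqref{eq:fixed-f} gives
$f\geq\Gamma/(8.7\times10^{-10}\,\mathrm{s}^{-1})$ for $m_s\leq10\,\keV$, so the
resulting lower bound increases with $\Gamma$. At
$\Gamma=1.5\times10^{-13}\,\mathrm{s}^{-1}$ the integral is $0.539$ and the bound
is $1.19\times10^{-4}$, about twice the FIRAS limit.

Photons of these energies, $E_*\leq5\,\keV$, are photoabsorbed or Compton
degraded before recombination. We make the standard assumption that their energy
heats the plasma, and an efficiency slightly above one half suffices. The
lifetimes involved exceed $2\times10^8\,\mathrm s$, so the decays occur at
$z\lesssim4\times10^5$, too late for the distortion to be erased.

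\section{Assumptions and consistency checks}

\subsection{Particle content and thermal history}

We assume that the daughter is an active neutrino, that $m_s$ and $d_i$ are
constant below $T_{\rm i}$, and that no other interaction removes sterile
neutrinos. The production rate and the width depend on the same sum
$\sum_i|d_i|^2$, so no choice of flavor structure or phases evades the bounds.

The value $T_{\rm i}=5\,\MeV$ is an assumption, close to the conventional lower
limit on the reheating temperature~\cite{Barbieri}. Where depletion is small, the
scattering limits scale as $(T_{\rm i}-1\,\MeV)^{-1/4}$ and weaken by a factor of
$1.4$ for $T_{\rm i}=2\,\MeV$. Special flavor-dependent reheating scenarios have
recently been found to allow temperatures down to $0.4\,\MeV$~\cite{Akita}.
Equations~\eqref{eq:main} and \eqref{eq:fixed-f} do not apply to them. The
inverse-decay limits apply whenever the late neutrino background is close to the
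standard one.

\subsection{Corrections to the production rate}

The leading effect of the electron mass is to reduce the target density by
$m_e^2/(4T^2)$. Production is uniform in $T$, so this averages to $1.3\%$ over
$1$--$5\,\MeV$. Sterile-mass corrections are of order $m_s^2/T^2\leq1\%$ for
$m_s\leq100\,\keV$. The neutrino and photon temperatures differ by less than
$1\%$ above $1\,\MeV$. These estimates, and the expected size of higher-order QED
terms, lie within the $8\%$ by which we lowered $\kappa$.

Back-reaction in Eq.~\eqref{eq:boltzmann} is of relative order $R$. The floor in
Eq.~\eqref{eq:R-scattering} is below $10^{-2}$ throughout
Table~\ref{tab:results}, and it is at most about $10^{-5}$ on the boundary in
Eq.~\eqref{eq:benchmark}. At larger coupling the scattering solution is
$F_s=F\,[1-e^{-\int(\gamma_++\gamma_-)dt}]$. This increases with $d^2$, so
saturation cannot reopen the region excluded by Eq.~\eqref{eq:benchmark}.

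\subsection{Parent momenta}

The produced particles have momenta of a few $T_\nu$, or about $0.6\,\eV$ at
recombination. They are nonrelativistic in the CMB analysis, where
$m_s\geq100\,\eV$. The photons in our EBL bin are emitted at $z<7$, when
$p/m_s<10^{-3}$. Equation~\eqref{eq:fixed-f} constrains the number density. With
$f$ normalized to the rest-mass density, as in Ref.~\cite{Liu}, it needs no
assumption about parent momenta.

\section{Comparison with other dipole probes}

\emph{Stellar cooling.---}
The tip of the red-giant branch gives
$d<1.2\times10^{-12}\muB$~\cite{CapozziRaffelt}. This applies to
Eq.~\eqref{eq:operator} for masses below the core plasma frequency of about
$18\,\keV$~\cite{Brdar}. A recent cluster sample indicates sensitivity near
$5\times10^{-13}\muB$, without a stated confidence level~\cite{Gontcharov}.
Equation~\eqref{eq:main} is below that value throughout its range.

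\emph{Supernovae.---}
Cooling of SN~1987A reaches a few times $10^{-13}\muB$ in the estimates of
Refs.~\cite{Magill,Brdar} and $(2$--$3)\times10^{-12}\muB$ in a recent
reassessment~\cite{Fiorillo}. The latter work obtains $4.8\times10^{-13}\muB$
from reconversion in the Galactic magnetic field. That process requires
degenerate states and does not constrain transitions to a heavier $\nu_s$.

\emph{Relativistic energy density.---}
Measurements of $N_{\rm eff}$ give $2.7\times10^{-12}\muB$ for three
flavor-universal Dirac moments~\cite{LiXu}. They require a nearly thermal
population of new states.

\emph{This work.---}
The decay photons are detectable from a far smaller population. On the boundary
of Eq.~\eqref{eq:main} at $10\,\keV$, the abundance used is
$R\simeq2\times10^{-11}$, or $f\simeq2\times10^{-8}$. This is why the photon
backgrounds reach moments too small to affect stars or the expansion rate.

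\end{document}
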